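\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{Frobenius generators on threefolds which are not rationally chain connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A variety $X$ in characteristic $p$ is called $F$-thick if some Frobenius
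push-forward $F^e_*\mo_X$ generates its bounded derived category.
The only smooth projective $F$-thick curve is $\PP^1$.
We show that, for every $p$, every smooth projective surface is the image
of a smooth projective $F$-thick threefold.

Consequently $F$-thickness does not imply rational chain connectedness,
and it puts no restriction on the \'etale fundamental group.
\end{abstract}

\section{Introduction}

A variety $X$ in characteristic $p>0$ carries a canonical sequence of coherent
sheaves, the push-forwards $F^e_*\mo_X$ under the powers of the Frobenius
morphism. They are natural candidates for a generator of the bounded derived
category $D^b(X)$. On flag varieties they generate when $p$ exceeds the Coxeter
number, as a consequence of \cite{BMR}. For the toric Frobenius morphism,
generation was announced by Bondal \cite{Bo}. It was proved for two dimensional
toric stacks in \cite{OU} and for toric varieties of any dimension in
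\cite{FH,HHL}; see \cite{Do} for push-forwards of other objects.

Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz \cite{BILMP} call $X$
\emph{$F$-thick} if $F^e_*\mo_X$ generates $D^b(X)$ for some $e$, and they raise
the problem of deciding which varieties have this property. They prove that a
smooth projective curve is $F$-thick if and only if it has genus zero.
All the smooth projective examples that we know from the literature are
rationally chain connected. This leaves a basic question: does the theorem on
curves extend to higher dimension, that is, is every smooth projective $F$-thick
variety rationally chain connected? We answer it in the negative.

\begin{mainthm}[=Theorem \ref{thm}]
Let $S$ be a smooth projective surface over an algebraically closed field of
characteristic $p>0$. Then there exists a smooth projective $F$-thick threefold
$X$ with a surjective morphism $X\to S$, which induces an isomorphism of \'etale
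fundamental groups.
\end{mainthm}

For instance, $S$ may be an abelian surface or a product of curves of any genus.
Our threefolds are ruled, and we do not decide whether a smooth projective
$F$-thick variety must be uniruled (Remark \ref{rem:open}).
The argument has four parts.

\begin{enumerate}
\item
We replace $S$ by a purely inseparable cover $Y$ with singularities of type $A$.
The singular surface $Y$ is $F$-thick. On its minimal resolution $\tY$, the sheaf
$F^e_*\mo_{\tY}$ generates $D^b(\tY)$ together with the sheaves $\mo_C(-1)$ on the
exceptional curves.
\item
Near a singular point of $Y$, we find a sequence of toric blow-ups of
$\tY\times\PP^1$ after which a copy of every exceptional curve can be contracted
to a smooth point.
\item
We perform these blow-ups on a suitable $\PP^1$-bundle over $\tY$. On the
resulting threefold, the Frobenius push-forward of the structure sheaf generates
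every object whose direct image on $\tY$ vanishes.
\item
We carry out the contraction. It kills the copies of the sheaves $\mo_C(-1)$,
which were the only missing generators.
\end{enumerate}

In \S\ref{sec:gen} we collect some facts on generators. Parts (i), (ii) and (iii)
occupy \S\ref{sec:surface}, \S\ref{sec:toric} and \S\ref{sec:global} respectively,
and part (iv) completes the proof in \S\ref{sec:proof}. In \S\ref{sec:examples} we
give examples in higher dimension, and show that a Frobenius split $F$-thick
variety, in contrast, has trivial Albanese variety.

\paragraph{Notation}
We work over an algebraically closed field $k$ of characteristic $p>0$.
The absolute Frobenius morphism is denoted by $F$, and $D^b(X)$ is the bounded
derived category of coherent sheaves on $X$. For a proper morphism $\varphi$ with
source $X$, we write $\ker R\varphi_*$ for the subcategory of objects $E\in D^b(X)$
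with $R\varphi_*E=0$. The toric variety of a fan $\Delta$ is $W_\Delta$. We identify
a ray with its primitive generator $v$, and $D_v$ is the corresponding divisor.

\section{Generators and Frobenius push-forwards}\label{sec:gen}

\subsection{Definitions}

A full triangulated subcategory is \emph{thick} if it is closed under direct
summands. We denote by $\langle\mc S\rangle$ the smallest thick subcategory
containing a set of objects $\mc S$, and say that $\mc S$ \emph{generates} it.

\begin{defn}[\cite{BILMP}]
A variety $X$ is \emph{$F$-thick} if $\langle F^e_*\mo_X\rangle=D^b(X)$ for some $e>0$.
\end{defn}

Let $L$ be a very ample line bundle on a projective variety of dimension $d$.
Then any $d+1$ consecutive powers of $L$ generate the category of perfect
complexes \cite[Theorem 4]{Or2}.

\subsection{Direct images}

The next lemma is standard. For (ii), compare \cite[Lemma 4.4]{OU}.

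\begin{lem}\label{lem:push}
Let $\varphi\colon X\to X'$ be a proper surjective morphism of schemes between
projective varieties.
\begin{enumerate}
\item
If $\varphi$ is finite, then $\varphi_*$ sends generators of $D^b(X)$ to generators
of $D^b(X')$.
\item
Suppose that $X'$ is smooth and $R\varphi_*\mo_X=\mo_{X'}$. Then $R\varphi_*$ is
essentially surjective and $R\varphi_*F^e_*\mo_X=F^e_*\mo_{X'}$. A thick subcategory
which contains $\ker R\varphi_*$ contains an object $E$ if and only if it contains
$L\varphi^*R\varphi_*E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $G$ be a generator. Then $\mc T=\langle\varphi_*G\rangle$ contains the direct
image of every coherent sheaf. We show that it contains every coherent sheaf $E$ on
$X'$, by induction on the dimension of the support. After filtering $E$, we may
assume that it is an $\mo_Z$-module of rank $m$ on an integral subscheme $Z$.
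Take an integral subscheme of $X$ mapping onto $Z$. The direct image $E'\in\mc T$ of
its structure sheaf is an $\mo_Z$-module of some rank $d>0$. The sheaves
$E^{\oplus d}$ and $E'^{\oplus m}$ are generically isomorphic, so some coherent
subsheaf of their direct sum maps generically isomorphically to both.
By induction $E^{\oplus d}\in\mc T$.

(ii) The projection formula gives $R\varphi_*L\varphi^*\cong\mathrm{id}$, so the cone
of $L\varphi^*R\varphi_*E\to E$ lies in $\ker R\varphi_*$. Moreover $F$ commutes with
$\varphi$. All assertions follow.
\end{proof}

Taking $\varphi=F$ in (i), we see that on an $F$-thick projective variety the sheaf
$F^e_*\mo_X$ is a generator for all large $e$.

\subsection{Toric varieties}

Let $\Delta$ be a smooth fan in a lattice $N$ with dual lattice $M$.
For $u\in M_\R$ we put
$$
D(u)=\sum_v\lfloor u(v)\rfloor D_v,
$$
where $v$ runs over the rays. For $q=p^e$ we have Thomsen's decomposition \cite{Th}
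\begin{equation}\label{eq:thomsen}
F^e_*\mo_{W_\Delta}=\bigoplus_{m}\mo_{W_\Delta}\bigl(D(m/q)\bigr).
\end{equation}
Here $m$ runs over any set of representatives of $M/qM$. The summand indexed by $m$
is embedded by $a\mapsto a^qx^m$, where $x^m$ is the character given by $m$.

\section{Inseparable covers of surfaces}\label{sec:surface}

\subsection{A singular $F$-thick surface}

Fix a power $r=p^a\ge3$, and put
$$
Q=\Spec k[x_1,x_2,z]/(x_1x_2-z^r).
$$
Let $S$ be a smooth projective surface and $L$ a very ample line bundle on it.
A section $b\in H^0(S,L^r)$ defines a cyclic cover $\pi\colon Y\to S$ with local
equation $z^r=b$, and
$$
\pi_*\mo_Y=\bigoplus_{j=0}^{r-1}L^{-j}.
$$
The morphism $\pi$ is a finite universal homeomorphism. Covers of this kind, and the
analysis of their singularities, are familiar from Koll\'ar's work \cite{Ko1}.

\begin{lem}\label{lem:cover}
For general $b$, the surface $Y$ is normal and has the following properties.
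\begin{enumerate}
\item
For each singular point $y$ there are \'etale morphisms $Y\leftarrow U_y\to Q$ such
that the preimages of $y$ and of the origin $0\in Q$ are the same single point.
\item
$F^e_*\mo_Y$ generates $D^b(Y)$ for all $e\ge a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expand $b$ at a point of $S$, using a trivialization of $L$. A change of
trivialization multiplies its $2$-jet by a constant. Consider the condition that the
linear term vanishes and the quadratic term is the square of a linear form, possibly
zero. It has codimension $3$ in the space of $2$-jets. Since $L^r$ generates $2$-jets,
a general $b$ satisfies it at no point of $S$.

Where the linear term is non-zero, $Y$ is smooth. At any other point, the quadratic
term is a product of two independent linear forms. Hence $b=c^r+x_1x_2$ on an \'etale
neighbourhood, where $c\in k$ and $x_1,x_2$ are \'etale coordinates. Replacing $z$ by
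$z-c$ and shrinking the neighbourhood, we obtain $U_y$. In particular $Y$ is normal.

(ii) The $r$-th power of a function on $Y$ is a function on $S$. Thus
$F^a=\rho\circ\pi$ for a finite surjective morphism of schemes $\rho\colon S\to Y$.
Since $r\ge3$, the bundle $\pi_*\mo_Y$ generates $D^b(S)$. Now apply
Lemma \ref{lem:push} (i) to $F^{e-a}\circ\rho$.
\end{proof}

We fix such a surface $Y$ for the rest of the paper.

\subsection{The minimal resolution}

Let $\nu\colon\tY\to Y$ be the minimal resolution. Over each singular point it has a
chain of $r-1$ smooth rational curves, along which $z$ vanishes to order one, and we
have $R\nu_*\mo_{\tY}=\mo_Y$. The following is a consequence of the known description
of $D^b(Y)$ as a quotient of $D^b(\tY)$; see \cite{BB,KKS}. We include a proof.

\begin{lem}\label{lem:res}
Let $\mc S\subset D^b(\tY)$ be a thick subcategory. Suppose that it contains
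$\mo_C(-1)$ for every exceptional curve $C$, and an object $G$ such that $R\nu_*G$
generates $D^b(Y)$. Then $\mc S=D^b(\tY)$.
\end{lem}

\begin{proof}
Let $\mc N$ be the category of coherent sheaves $E$ with $R\nu_*E=0$. As $R^2\nu_*=0$,
it is closed under kernels and cokernels. Its non-zero objects are pure of dimension
one and supported on the exceptional curves, so they have finite length in $\mc N$.

A simple object $E$ of $\mc N$ has connected support and is killed by $z$. Hence it is
a sheaf on a reduced chain. Let $C$ be an end component of its support, and $E'$ the
torsion free quotient of $E|_C$. Then $E'(-1)$ embeds in $E$; if the support has other
components, the embedding is multiplication by the ideal of their union. Since
$H^1(E')=0$, either $E'$ has a quotient $\mo_C(-1)$, or $E'(-1)$ has a subsheaf
$\mo_C(-1)$. In both cases $E\cong\mo_C(-1)$. Therefore $\mc N\subset\mc S$.

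For a bounded above complex $P$ we have exact sequences
\begin{equation}\label{eq:leray}
0\to R^1\nu_*\mc H^{i-1}(P)\to\mc H^i(R\nu_*P)\to\nu_*\mc H^i(P)\to0.
\end{equation}
They show that $\ker R\nu_*\subset\mc S$. For $A\in D^b(Y)$ put
$A_n=\tau_{\ge-n}L\nu^*A$. By (\ref{eq:leray}), the sheaves $\mc H^i(L\nu^*A)$ lie in
$\mc N$ for $i\ll0$, and so $R\nu_*A_n\cong A$ for $n\gg0$. By adjunction, every
morphism $A\to R\nu_*B$ with $B\in D^b(\tY)$ is the direct image of a morphism
$A_n\to B$ for $n\gg0$.

Let $\mc S'$ consist of those $A$ with $A_n\in\mc S$ for $n\gg0$. Lifting the identity
of $R\nu_*B$, we see that $B\in\mc S$ if and only if $R\nu_*B\in\mc S'$. Lifting
arbitrary morphisms, we see that $\mc S'$ is closed under cones. It is also closed
under shifts and summands, and contains $R\nu_*G$. Hence $\mc S'=D^b(Y)$, and the
assertion follows.
\end{proof}

\section{Toric models}\label{sec:toric}

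Everything in this section depends only on $r$.

\subsection{The fans}

In $N=\Z^3$ put
$$
s=(0,0,1),\qquad a_j=(j,1,0)\quad(0\le j\le r),
$$
and let $\Pi_j$ be the plane spanned by $s$ and $a_j$. Let $\Sigma$ be the fan with the
two maximal cones $\Cone(a_0,a_r,\pm s)$. Then $W_\Sigma=Q\times\PP^1$. We denote by $t$
the coordinate on $\PP^1$ given by $(0,0,1)\in M$.

We call a fan \emph{admissible} if it is obtained from $\Sigma$ by finitely many star
subdivisions at new rays in the interior of the support $|\Sigma|$. For an admissible
fan $\Delta$, some combination of the new divisors with negative coefficients is Cartier
and ample over $W_\Sigma$. Hence $W_\Delta\to W_\Sigma$ is the blow-up of a torus
invariant ideal cosupported on $\{0\}\times\PP^1$.

Subdividing $\Sigma$ at $a_1,\dots,a_{r-1}$ gives an admissible fan $\Delta_0$ with
$W_{\Delta_0}=\widetilde Q\times\PP^1$. Here $\widetilde Q$ is the minimal resolution of
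$Q$, with exceptional curves $C_1,\dots,C_{r-1}$. Put
$$
\Gamma=\bigcup_jC_j\times\{t=0\}\subset W_{\Delta_0}.
$$

\begin{lem}\label{lem:fans}
There are smooth admissible fans $\Delta_1,\dots,\Delta_n$ and $\Delta^+$ with the
following properties.
\begin{enumerate}
\item
$W_{\Delta_i}\to W_{\Delta_{i-1}}$ is the blow-up of a fixed point or of a complete
invariant curve, lying over $\Gamma$.
\item
$\Delta_n$ refines $\Delta^+$. For each $0<j<r$ there is an invariant curve
$l_j\subset W_{\Delta_n}$ which maps isomorphically onto $C_j\subset\widetilde Q$ and is
contracted to a point in $W_{\Delta^+}$.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide $\Sigma$ first at $w=(2r-1,2,1)$ and then at $a_1,\dots,a_{r-1}$. The resulting
simplicial fan contains the smooth cones
$$
\Cone(a_0,w),\quad\Cone(a_0,s),\quad\Cone(a_r,s),\quad\Cone(a_j,a_{j+1},-s)\quad(0\le j<r).
$$
Resolve it by star subdivisions which preserve all smooth cones
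\cite[Theorem 11.1.9]{CLS}. We obtain a smooth admissible fan $\Delta^+$ which still
contains the cones displayed above. In particular $W_{\Delta_0}\setminus\Gamma$ is an
open subset of $W_{\Delta^+}$.

Let $J$ be an invariant ideal on $W_\Sigma$ whose blow-up is $W_{\Delta^+}$. Its inverse
image on $W_{\Delta_0}$ is invertible outside $\Gamma$. It is therefore the product of an
invertible ideal and a monomial ideal $I$ cosupported in $\Gamma$. Over $\mathbb C$,
functorial principalization \cite[Theorem 3.35]{Ko2} makes $I$ invertible by blow-ups
with smooth centers lying over its cosupport. The centers are torus invariant by
functoriality. Thus the blow-ups are given by subdivisions of fans, and the same
subdivisions principalize $I$ over $k$. This gives (i), and $\Delta_n$ refines $\Delta^+$.

Let $\delta$ be a three dimensional cone of $\Delta^+$ containing $a_0$ and $w$.
For $0<j<r$ these two vectors lie strictly on opposite sides of $\Pi_j$, so $\Pi_j$ meets
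the interior of $\delta$. The set $\Pi_j\cap|\Sigma|$ is a union of cones of $\Delta_0$,
hence of $\Delta_n$. Consequently $\Delta_n$ has a two dimensional cone in $\Pi_j$ whose
relative interior lies in the interior of $\delta$. Its orbit closure $l_j\cong\PP^1$ is
contracted to the fixed point of $\delta$. The morphism $l_j\to C_j$ is given by the
isomorphism of lattices $N/(N\cap\Pi_j)\to\Z^2/\Z(j,1)$, so it is an isomorphism.
\end{proof}

\subsection{Sheaves on the exceptional divisors}

Fix $0\le i\le n$. We call $u\in M_\R$ \emph{generic} if $u(v)\notin\Z$ for all rays $v$
of $\Delta_i$, and put
$$
\mc L_i=\bigl\langle\,\mo(D(u))\bigm|u\text{ generic}\,\bigr\rangle\subset D^b(W_{\Delta_i}).
$$
Part (i) below is the wall crossing argument of Ohkawa and Uehara \cite[Lemma 6.4]{OU}.
Part (ii) is what we need in addition when the center of a blow-up is a curve.

\begin{lem}\label{lem:wall}
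Let $u\in M_\R$, and let $v\ne\pm s$ be a ray with $u(v)\in\Z$.
\begin{enumerate}
\item
If $v$ is the only ray on which $u$ is integral, then $\mo_{D_v}(D(u))\in\mc L_i$.
\item
Let $\Cone(v,v')$ be a two dimensional cone of $\Delta_i$, spanning a plane $\Pi$ different
from $\Pi_0,\dots,\Pi_r$. Suppose that the rays on which $u$ is integral are exactly those
in $\Pi$. Then $\mo_{D_v}(D(u))$ and $\mo_{D_v}(D(u)-D_{v'})$ belong to $\mc L_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Small perturbations of $u$ which increase or decrease $u(v)$ are generic. They give
the divisors $D(u)$ and $D(u)-D_v$, and our sheaf is the cokernel of
$\mo(D(u)-D_v)\to\mo(D(u))$.

(ii) Let $w_1,\dots,w_m$ be the rays in $\Pi$ other than $\pm s$, in angular order, and
write $D_j=D_{w_j}$. If $s\notin\Pi$, then $\Pi\cap|\Sigma|$ is a strictly convex cone, and
we put $D_0=D_{m+1}=0$. If $s\in\Pi$, it is a half-plane; we order the rays from $-s$ to $s$
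and put $D_0=D_{-s}$, $D_{m+1}=D_s$. Two of these divisors can meet only if their indices
are consecutive. Put $Z_j=D_j\cap D_{j+1}$, which may be empty. We have $Z_0=\emptyset$ in
both cases. Indeed, the only rays adjacent to $-s$ are $a_0,\dots,a_r$, and none of them
lies in $\Pi$ when $s\in\Pi$.

For $1\le j\le m$, perturb $u$ in both directions along a linear form which vanishes on
$w_j$ but not on $\Pi$. By (i), the first terms of the two exact sequences
\begin{gather*}
0\to\mo_{D_j}(D(u)-D_{j-1})\to\mo_{D_j}(D(u))\to\mo_{Z_{j-1}}(D(u))\to0,\\
0\to\mo_{D_j}(D(u)-D_{j+1})\to\mo_{D_j}(D(u))\to\mo_{Z_{j}}(D(u))\to0
\end{gather*}
belong to $\mc L_i$. Starting from $Z_0=\emptyset$, induction on $j$ shows that all their
terms do. The two sheaves in the statement are among these terms.
\end{proof}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item
$\mc L_0$ contains $\mo_{C_j\times\PP^1}(-1,-1)$ for $0<j<r$.
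\item
Let $i>0$, and let $\varphi\colon W_{\Delta_i}\to W_{\Delta_{i-1}}$ be the blow-up, with
exceptional divisor $G$. Then $\mc L_i$ contains the following sheaves. If the center is a
point, they are $\mo_G(G)$ and $\mo_G(2G)$. If the center is a curve $Z\cong\PP^1$, they are
$\mo_G(G)\otimes(\varphi|_G)^*\mo_Z(d)$ for two consecutive integers $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\pm s$ is the only pair of opposite rays.

(i) Take $u$ with $u(a_j)=0$ and otherwise general. The relations $a_{j-1}+a_{j+1}=2a_j$ and
$s+(-s)=0$ show that $D(u)$ has degree $-1$ on both rulings of $D_{a_j}=C_j\times\PP^1$.
Apply Lemma \ref{lem:wall} (i).

(ii) Let $\Cone(v_1,\dots,v_c)$ be the cone of the center, so that $G=D_{v_0}$ with
$v_0=v_1+\dots+v_c$. Suppose that $0<u(v_j)<1$ for $1\le j\le c$ and that
$u(v_0)=\varepsilon$ is an integer. Then
$$
D(u)=\varphi^*D'(u)+\varepsilon G,
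$$
where $D'(u)$ is the divisor defined by $u$ on $W_{\Delta_{i-1}}$.

If $c=3$, then for $\varepsilon=1,2$ we can choose such a $u$ with $1,u(v_1),u(v_2)$ linearly
independent over $\Q$. Lemma \ref{lem:wall} (i) gives $\mo_G(\varepsilon G)\in\mc L_i$.

If $c=2$, take a maximal cone $\Cone(v_1,v_2,v')$ of $\Delta_{i-1}$, and let $\Pi$ be the plane
spanned by $v_0$ and $v'$. It strictly separates $v_1$ from $v_2$. No $\Pi_j$ does so, because
$\Delta_{i-1}$ refines $\Delta_0$. Choose $u$ with $u(v_0)=1$, $u(v')=0$ and $u(v_1)\in(0,1)$
irrational. As $v_0,v',v_1$ is a basis of $N$, Lemma \ref{lem:wall} (ii) applies. Since
$D_{v'}\cap G$ is a fiber of $G\to Z$, it gives the two required sheaves.
\end{proof}

\section{Ruled threefolds and Frobenius morphisms}\label{sec:global}

\subsection{Construction}

For each $i$, the generic elements of $M_\R$ form finitely many open chambers modulo $M$, and
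$D(u)$ is constant on each chamber. We fix $q=p^e\ge\max(5,r)$ so large that
\begin{equation}\label{eq:q}
\text{every chamber of each of }\Delta_0,\dots,\Delta_n\text{ meets }\tfrac1qM.
\end{equation}
Take a very ample line bundle $H$ on $Y$ and sections $h_1,h_2,h_3$ without common zeros, such
that $Y_1=\{h_1\ne0\}$ contains all singular points. Let $P\to Y$ be the $\PP^1$-bundle obtained
by adding a section at infinity to
$$
\Spec_Y\bigoplus_{j\ge0}H^{qj}.
$$
Thus the bundle $P$ depends on $q$. For a local section $h$ of $H$, the power $h^q$ is a rational
function on $P$, linear on the fibers. The function $t=h_1^q$ identifies $P|_{Y_1}$ with
$Y_1\times\PP^1$. We may assume that each $U_y$ maps to $Y_1$.

Let $\Delta$ be an admissible fan, and write $W_\Delta$ as the blow-up of an invariant ideal
cosupported on $\{0\}\times\PP^1$. By means of $U_y$ and $t$, the infinitesimal neighbourhoods of
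this curve are identified with those of the fiber of $P$ over $y$. We transfer the ideal to the
fiber over every singular point and blow it up. The result is a projective variety $X_\Delta\to P$,
which coincides with $P$ over the smooth locus of $Y$ and satisfies
\begin{equation}\label{eq:chart}
X_\Delta\times_YU_y\cong W_\Delta\times_QU_y.
\end{equation}
It is smooth if $\Delta$ is smooth, and the action of $\mathbb G_m$ on the fibers of $P$ lifts to it.
A refinement of admissible fans induces a morphism of these varieties, by the universal property of
blowing up. The derived direct image of the structure sheaf under this morphism is the structure
sheaf, since this is true for proper birational toric morphisms.

By (\ref{eq:chart}) and excision \cite[Theorem 2.6.3]{TT}, perfect complexes on $W_\Delta$ supported
over $0\in Q$ are equivalent to perfect complexes on $X_\Delta$ supported over $y$. We denote the
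complex corresponding to $E$ by $E^y$.

Put $X_i=X_{\Delta_i}$. Then $X_0=P\times_Y\tY$, and we obtain morphisms
$$
X_{\Delta^+}\stackrel{\psi}{\longleftarrow}X_n\stackrel{\varphi_n}{\longrightarrow}\cdots
\stackrel{\varphi_1}{\longrightarrow}X_0\longrightarrow\tY\stackrel{\nu}{\longrightarrow}Y.
$$
Here $\varphi_i$ blows up one point or one smooth rational curve over each singular point of $Y$.
All centers are disjoint from the section at infinity $D_\infty$. We write $f_i\colon X_i\to\tY$ and
$g_i\colon X_i\to Y$ for the projections, and put
$$
\mc T_i=\langle F^e_*\mo_{X_i}\rangle\subset D^b(X_i).
$$

\subsection{The weight decomposition}

Fix $i$. We keep the letter $H$ for its pull-backs. The infinitesimal group
$\mu_q\subset\mathbb G_m$ defines a $\Z/q\Z$-grading on $\mo_{X_i}$, in which functions on $Y$ have
weight $0$ and $t$ has weight $1$. Since $q$-th powers have weight $0$, we get a decomposition of
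vector bundles
$$
F^e_*\mo_{X_i}=\bigoplus_{\chi=0}^{q-1}V_\chi.
$$
In the toric model, $V_\chi$ corresponds to the sum of the terms of (\ref{eq:thomsen}) with
$m(s)\equiv\chi\pmod q$.

Let $0<\chi<q$. On $X_0$ the functions of weight $\chi$ are locally $t^\chi$ times those of weight $0$
away from $D_\infty$, and $t^{\chi-q}$ times those of weight $0$ near $D_\infty$. Here $t=h^q$ for any
local generator $h$ of $H$. Hence
\begin{equation}\label{eq:V0}
V_\chi\cong f_0^*\bigl(F^e_*\mo_{\tY}\otimes H^\chi\bigr)\otimes\mo(-D_\infty)\qquad\text{on }X_0.
\end{equation}
For $i>0$ the bundles $V_\chi$ need not be twists of one another. The next lemma shows that the
category which they generate is nevertheless stable under twisting. This will allow us to argue
locally on $Y$.

\begin{lem}\label{lem:linear}
For $0<\chi<q$ and every perfect complex $A$ on $Y$, we have $V_\chi\otimes Lg_i^*A\in\mc T_i$.
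\end{lem}

\begin{proof}
Let $1\le\chi\le q-2$. A local section $a$ of $V_\chi$, viewed as a function, vanishes along
$D_\infty$. For a local section $h$ of $H$ on $Y$, the function $h^q$ has at most a simple pole along
$D_\infty$ and no other pole. Therefore $a\otimes h\mapsto h^qa$ defines an exact sequence of
$\mo_{X_i}$-modules
\begin{equation}\label{eq:step}
0\to V_\chi\otimes H\to V_{\chi+1}\to B_\chi\to0.
\end{equation}
By the local description preceding (\ref{eq:V0}), the cokernel $B_\chi$ is supported over the singular
points of $Y$. In particular $B_\chi\otimes H\cong B_\chi$.

For $1\le\chi\le q-4$, multiplication by $h_1^q,h_2^q,h_3^q$ gives a Koszul complex
$$
K_\chi=\bigl[\,V_\chi\to V_{\chi+1}^{\oplus3}\to V_{\chi+2}^{\oplus3}\to V_{\chi+3}\,\bigr]\in\mc T_i,
$$
placed in degrees $0,\dots,3$. Over $Y_1$, the map $h_j^q$ is the map $t=h_1^q$ multiplied by the scalar
$h_j/h_1$ of the module structure on $F^e_*\mo_{X_i}$. After a change of basis, $K_\chi$ becomes there
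the Koszul complex of $(t,0,0)$. Thus over $Y_1$ it is quasi-isomorphic to
$$
B_\chi[-1]\oplus B_{\chi+1}^{\oplus2}[-2]\oplus B_{\chi+2}[-3].
$$
The same computation over $\{h_2\ne0\}$ and $\{h_3\ne0\}$ shows that $K_\chi$ is exact over the smooth
locus of $Y$. Its support is therefore contained in $g_i^{-1}(Y_1)$, and the decomposition holds in
$D^b(X_i)$. We conclude that $B_\chi\in\mc T_i$ for all $1\le\chi\le q-2$.

Now (\ref{eq:step}) shows that $V_1$, $V_1\otimes H$ and $V_1\otimes H^2$ belong to $\mc T_i$. Since
$\mo_Y,H,H^2$ generate the perfect complexes on $Y$, the assertion holds for $\chi=1$. In particular
$V_1\otimes H^j\in\mc T_i$ for all $j$. Using (\ref{eq:step}) again, we get $V_\chi\otimes H^j\in\mc T_i$
for all $j$ and all $0<\chi<q$, which proves the lemma.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $E\in\mc L_i$ be a sheaf annihilated by the functions $x_1,x_2$ on $Q$. Then $E^y\in\mc T_i$ for
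every singular point $y$.
\end{cor}

\begin{proof}
Let $K$ be the Koszul complex of $x_1,x_2$ on $W_{\Delta_i}$. It is the derived pull-back of
$\mo_Q/(x_1,x_2)$, a sheaf of finite length and finite projective dimension. Let $A$ be the
corresponding sheaf on $Y$, supported at $y$.

Take a generic $u$. By (\ref{eq:q}) we have $D(u)=D(m/q)$ for some $m\in M$ with $m/q$ generic.
As $s$ is a ray, the residue $\chi$ of $m(s)$ modulo $q$ is non-zero. Frobenius push-forward commutes
with \'etale base change, so $(\mo(D(u))\otimes K)^y$ is a summand of $V_\chi\otimes Lg_i^*A$ by
(\ref{eq:thomsen}). It belongs to $\mc T_i$ by Lemma \ref{lem:linear}. Hence $(E\otimes K)^y\in\mc T_i$
for every $E\in\mc L_i$. If $E$ is a sheaf annihilated by $x_1,x_2$, it is a summand of $E\otimes K$.
\end{proof}

\subsection{Objects with vanishing direct image}

We now argue by induction on the blow-ups, as is done for toric surfaces in \cite[Lemma 6.4]{OU}.

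\begin{prop}\label{prop:kernel}
For $0\le i\le n$ we have $\ker Rf_{i*}\subset\mc T_i$.
\end{prop}

\begin{proof}
Let $i=0$. By the projective bundle formula \cite{Or1}, the kernel consists of the objects
$f_0^*E\otimes\mo(-D_\infty)$ with $E\in D^b(\tY)$. Those $E$ for which this object lies in $\mc T_0$ form
a thick subcategory $\mc S$. It contains all $\mo_C(-1)$, by Lemma \ref{lem:local} (i) and
Corollary \ref{cor:transfer}. By (\ref{eq:V0}) it contains $F^e_*\mo_{\tY}\otimes H$, whose direct image
$F^e_*\mo_Y\otimes H$ generates $D^b(Y)$ by Lemma \ref{lem:cover} (ii). Hence $\mc S=D^b(\tY)$ by
Lemma \ref{lem:res}.

Let $i>0$. Orlov's formula \cite{Or1} says the following about a blow-up $\varphi$ with smooth center $Z$
of codimension $c$ and exceptional divisor $G$: the category $\ker R\varphi_*$ is generated by the objects
$\mo_G(\varepsilon G)\otimes(\varphi|_G)^*A$, where $0<\varepsilon<c$ and $A$ runs over generators of
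$D^b(Z)$. Therefore Lemma \ref{lem:local} (ii) and Corollary \ref{cor:transfer} give
$\ker R\varphi_{i*}\subset\mc T_i$. By Lemma \ref{lem:push} (ii) we get
$L\varphi_i^*F^e_*\mo_{X_{i-1}}\in\mc T_i$, and so $L\varphi_i^*\mc T_{i-1}\subset\mc T_i$.

Now take $E\in\ker Rf_{i*}$. By induction $R\varphi_{i*}E\in\mc T_{i-1}$. Thus
$L\varphi_i^*R\varphi_{i*}E\in\mc T_i$, and $E\in\mc T_i$ by Lemma \ref{lem:push} (ii).
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{thm}\label{thm}
Let $S$ be a smooth projective surface over $k$. The threefold $X=X_{\Delta^+}$ is smooth, projective and
$F$-thick. The morphism $X\to Y\to S$ is surjective and induces an isomorphism of \'etale fundamental groups.
\end{thm}

\begin{proof}
Smoothness, projectivity and surjectivity hold by construction. By Lemma \ref{lem:fans} (ii), for every
exceptional curve $C\subset\tY$ there is a curve $l_C\subset X_n$ which maps isomorphically onto $C$ and is
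contracted by $\psi\colon X_n\to X$. Thus
\begin{equation}\label{eq:lines}
Rf_{n*}\mo_{l_C}(-1)=\mo_C(-1),\qquad R\psi_*\mo_{l_C}(-1)=0.
\end{equation}
Let $\mc T\subset D^b(X_n)$ be generated by $F^e_*\mo_{X_n}$ and all the sheaves $\mo_{l_C}(-1)$. It contains
$\ker Rf_{n*}$ by Proposition \ref{prop:kernel}. By Lemma \ref{lem:push} (ii) and (\ref{eq:lines}), the thick
subcategory
$$
\mc S=\{E\in D^b(\tY)\mid Lf_n^*E\in\mc T\}
$$
contains $F^e_*\mo_{\tY}$ and all $\mo_C(-1)$. Lemmas \ref{lem:cover} (ii) and \ref{lem:res} give
$\mc S=D^b(\tY)$, and hence $\mc T=D^b(X_n)$.

Apply the essentially surjective functor $R\psi_*$. It sends $F^e_*\mo_{X_n}$ to $F^e_*\mo_X$, and it kills
the other generators of $\mc T$ by (\ref{eq:lines}). Therefore $F^e_*\mo_X$ generates $D^b(X)$.

It remains to compare fundamental groups, for which we use standard facts from \cite{SGA1}. The smooth
projective varieties $X$ and $X_0$ are birational over $Y$, and $X_0$ is a $\PP^1$-bundle over $\tY$. Hence
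$\pi_1(X)\cong\pi_1(\tY)$. The fibers of $\nu$ are points or chains of projective lines, so every finite
\'etale cover of $\tY$ descends to $Y$, and $\pi_1(\tY)\cong\pi_1(Y)$. Finally $\pi_1(Y)\cong\pi_1(S)$,
because $Y\to S$ is a finite universal homeomorphism.
\end{proof}

\begin{rem}\label{rem:open}
If $S$ is an abelian surface, then $Y$ is an $F$-thick surface with rational double points which contains no
rational curve. To obtain a smooth example we had to add a ruling. We do not know whether every smooth
projective $F$-thick variety of positive dimension is uniruled, nor whether every smooth projective $F$-thick
surface is rational.
\end{rem}

\section{Examples and complements}\label{sec:examples}

\subsection{Examples}

A product of smooth projective $F$-thick varieties is $F$-thick. Indeed
$F^e_*\mo_{X\times X'}\cong F^e_*\mo_X\boxtimes F^e_*\mo_{X'}$, and an exterior product of generators is a
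generator \cite[Lemma 3.4.1]{BV}.

\begin{cor}
The following hold in every characteristic $p>0$.
\begin{enumerate}
\item
In every dimension $d\ge3$ there is a smooth projective $F$-thick variety which is not rationally chain
connected and whose Grothendieck group is not finitely generated. In particular it has no full exceptional
collection.
\item
Every abelian variety is the image of a smooth projective $F$-thick variety.
\item
The \'etale fundamental group of any smooth projective variety is that of a smooth projective $F$-thick threefold.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $S$ be an abelian surface, and consider $X\times(\PP^1)^{d-3}$. Every chain of rational curves lies in
a fiber over $S$. The Picard group is a quotient of the Grothendieck group, and it is not finitely generated,
because the Albanese variety is non-trivial.

(ii) An abelian variety is the image of a product of smooth projective curves. Apply Theorem \ref{thm} to
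$C\times\PP^1$ for each factor $C$, and take the product.

(iii) By the Lefschetz theorem for fundamental groups \cite[XII, Corollaire 3.5]{SGA2}, such a group is the
fundamental group of a smooth projective surface.
\end{proof}

\subsection{Frobenius split varieties}

Recall that $X$ is \emph{Frobenius split} if $\mo_X\to F_*\mo_X$ is a split injection. The examples with
non-trivial Albanese variety cannot have this property.

\begin{prop}
A smooth projective variety $X$ which is Frobenius split and $F$-thick has trivial Albanese variety.
\end{prop}

\begin{proof}
Take a generator $F^e_*\mo_X=\mo_X\oplus B$. Comparing dimensions of cohomology groups, we get
$\Hom^*(\mo_X,B)=0$. By semicontinuity, $\Hom^*(\mc P,B)=0$ for all line bundles $\mc P$ in a neighbourhood of
the origin of $\Pic^0(X)$.

The objects $E$ which fit in a triangle $A\to E\to A'$ with $A\in\langle\mo_X\rangle$ and $A'\in\langle B\rangle$
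form a triangulated subcategory containing $F^e_*\mo_X$. Hence $\mc P$ is a summand of such an $E$. The inclusion
$\mc P\to E$ lifts to $A$, so $\mc P\in\langle\mo_X\rangle$.

Since $H^0(X,\mo_X)=k$, the iterated extensions of $\mo_X$ are closed under kernels, cokernels and extensions.
Every cohomology sheaf of an object of $\langle\mo_X\rangle$ is therefore such an extension, and
$\mc P\cong\mo_X$. Thus $\Pic^0(X)$ has dimension zero.
\end{proof}

\end{document}
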